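\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Gr\"unbaum Colorings of Toroidal Triangulations That Are Not 5-Chromatic: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albertson, Alpert, belcastro, and Haas showed that the edges of any toroidal triangulation of chromatic number other than $5$ can be $3$-colored so that each face sees all three colors. We give a short proof, based on the observation that a chordless quadrilateral region never obstructs such a coloring.
\end{abstract}

\section{Introduction}\label{sec:intro}

Tait observed in 1880 that the four color problem is a question about coloring edges. Stated for a triangulation of the sphere, it asks for a $3$-coloring of the edges in which all three colors appear on each face. On any surface this is now called a {\it Gr\"unbaum coloring}, after Gr\"unbaum's 1968 conjecture that triangulations of orientable surfaces always have one \cite{gc}. As in that conjecture, a triangulation has no loops or parallel edges. For the sphere the conjecture is equivalent to the Four Color Theorem (4CT), which says that every loopless planar graph has a proper vertex $4$-coloring \cite{ah, rsst}.

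We give a new proof of the following result of Albertson, Alpert, belcastro, and Haas.

\begin{theorem}[\cite{aabh}]\label{mainthm}
Every triangulation $G$ of the torus with $\chi(G)\neq 5$ has a Gr\"unbaum coloring.
\end{theorem}

The conjecture fails in genus at least $5$ by work of Kochol \cite{k}, and Ulrigg \cite{u} has recently given counterexamples in genus $3$ and $4$. On the torus, Inoue, Kawarabayashi, Miyashita, Mohar, and Sonobe \cite{ikmms} have removed the hypothesis on $\chi(G)$ by a computer-assisted argument with more than $14{,}000$ reducible configurations. We do not use their result.

Like the proof in \cite{aabh}, ours starts from the 4CT and from Thomassen's four obstructions to $5$-coloring a toroidal graph. The 4CT cannot be avoided: it follows from Theorem \ref{mainthm} by placing a planar triangulation in a face of $K_7$. The difficulty is that three of Thomassen's graphs have non-triangular faces, inside which $G$ is unknown. The argument in \cite{aabh} lists all toroidal embeddings of these three graphs, draws twenty-six edge colorings, and matches them case by case with the patterns that can occur around those faces. We show instead that when the faces are triangles and chordless squares, {\it any one} coloring satisfying the natural parity condition is enough. A pair of odd cycles supplies that coloring for $C_3+C_5$, and for $K_6$ without a long face, with no need to determine the embedding. The remaining embeddings are found in a paragraph each and require three explicit colorings in all.

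Section \ref{sec:first} contains the extension lemma and the other general tools. Section \ref{sec:one} deals with the three obstructions other than $K_6$, and Section \ref{sec:two} deals with $K_6$.

\section{Preliminary Results}\label{sec:first}

We use the standard algebraic form of Tait's correspondence. The edge colors are the nonzero elements $t,p,g$ of $\mathbb{Z}_2\times\mathbb{Z}_2$. For an embedded graph whose faces are disks, an edge coloring is {\it balanced} if the colors along each facial walk sum to zero. Three colors sum to zero exactly when they are distinct, so the balanced colorings of a triangulation are its Gr\"unbaum colorings. A coloring stays balanced when we permute $t,p,g$, and when we delete an edge lying between two different faces.

A proper vertex coloring $c$ with values in $\mathbb{Z}_2\times\mathbb{Z}_2$ {\it induces} the edge coloring $uv\mapsto c(u)+c(v)$, which sums to zero along every closed walk. This proves a well-known fact.

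\begin{lemma}\label{lem4}
Every $4$-colorable triangulation has a Gr\"unbaum coloring.
\end{lemma}

The next lemma is Kempe's. A {\it Kempe chain} for a pair of vertex colors is a component of the subgraph induced by the vertices with those colors.

\begin{lemma}\label{kempe}
Let $u_1,u_2,u_3,u_4$ lie in this order on the boundary of a properly $4$-colored graph in a disk. Suppose the colors are split into two pairs, with $u_1,u_3$ colored from the first pair and $u_2,u_4$ from the second. Then swapping the colors of one pair on one of its Kempe chains recolors exactly one $u_i$.
\end{lemma}

\begin{proof}
Otherwise one chain joins $u_1$ to $u_3$ and a disjoint chain joins $u_2$ to $u_4$, which is impossible in a disk.
\end{proof}

Let $H$ be a subgraph of a triangulation $G$, and let $F$ be a face of $H$. We write $G_F$ for the part of $G$ in the closure of $F$. A {\it chord} of $F$ is an edge of $G$ that runs through $F$ and has both ends on its boundary. A {\it square} is a face bounded by a $4$-cycle.

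The following lemma is our main tool. Its proof adapts Birkhoff's treatment of separating $4$-cycles in the plane \cite{b}, and the four types in it also appear in \cite{aabh}. When $G_F$ is a wheel, the argument for a square gives the dual of Catlin's reduction of $4$-cycles for nowhere-zero $4$-flows \cite{c}.

\begin{lemma}\label{fill}
Let $H$ be a subgraph of a triangulation $G$. Suppose that the faces of $H$ are disks, each a triangle or a chordless square. If $H$ has a balanced coloring, then $G$ has a Gr\"unbaum coloring.
\end{lemma}

\begin{proof}
It suffices to find a balanced coloring of $H\cup G_F$ for a given face $F$ of $H$, since we can then replace $H$ by $H\cup G_F$ and repeat. If $F$ is a triangle, take the edge coloring induced by a $4$-coloring of $G_F$ and permute $t,p,g$ to match $H$ on the boundary.

Let $F$ be a chordless square $u_1u_2u_3u_4$, and put $e_i=u_iu_{i+1}$, with indices modulo $4$. Up to a permutation of colors, a coloring of $e_1,e_2,e_3,e_4$ with sum zero has one of four {\it types}:
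\[
tttt,\qquad ttpp,\qquad tppt,\qquad tptp.
\]
The type is determined by two questions: do $e_1,e_2$ have the same color, and do $e_2,e_3$ have the same color?

{\it The $4$-colorings of $G_F$ induce at least three types.} For a vertex coloring $c$, the questions ask whether $c(u_1)=c(u_3)$ and whether $c(u_2)=c(u_4)$. Draw $G_F$ in the plane. Since $F$ has no chord, we can either identify or join two opposite corners through the outer face and obtain a loopless planar graph. By the 4CT, each question therefore receives both answers. Lemma \ref{kempe}, applied to any $4$-coloring, gives two types that agree on exactly one question. A coloring with the other answer to that question has a third type.

{\it The balanced colorings of $H$ give at least two types.} Take one, with colors named so that $g$ does not appear on $F$. Each facial walk has an even number of edges colored $t$ or $p$. These edges thus form a subgraph of the dual of $H$ with all degrees even, and so $e_1$ lies on a dual cycle colored with $t$ and $p$. Add $g$ to each edge of this cycle. This swaps $t$ and $p$ on it, keeps the coloring balanced, and changes exactly two of the $e_i$. Some but not all of $e_1,e_2,e_3$ change, so the type changes.

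Since $3+2>4$, some type occurs on both sides. After a permutation of colors the two colorings agree on the boundary of $F$, and together they color $H\cup G_F$.
\end{proof}

Our general source of balanced colorings is the following.

\begin{lemma}\label{twocycles}
Let $H$ be embedded in the torus with all faces disks. If two induced non-contractible odd cycles $C$ and $C'$ partition $V(H)$, then $H$ has a balanced coloring.
\end{lemma}

\begin{proof}
Color the edges of $C$ and $C'$ with $g$. These cycles cut the torus into two annuli, and every other edge crosses one annulus from $C$ to $C'$. Go around each annulus coloring the crossing edges $t$ or $p$, and switch colors exactly when the face just passed has an odd number of edges colored $g$. As $|C|+|C'|$ is even, so is the number of switches, and the coloring closes up. Every face has sum zero.
\end{proof}

Last, we collect some standard facts about embeddings.

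\begin{lemma}\label{facts}
Let $H$ be a connected, simple, nonplanar graph of minimum degree at least $3$, embedded in the torus, with $n$ vertices and $m$ edges.
\begin{enumerate}
\item[(a)] There are $m-n$ faces, all disks, and their lengths satisfy $\sum_F(|F|-3)=3n-m$.
\item[(b)] Faces of length at most $5$ are bounded by cycles, and no pair of edges is consecutive on two different faces.
\item[(c)] If $C$ is a contractible induced cycle and $H-V(C)$ is connected, then $C$ bounds a face.
\end{enumerate}
\end{lemma}

\begin{proof}
The faces of a minimum genus embedding of a connected graph are disks \cite{y}, so (a) follows from Euler's formula. A failure of (b) would give a vertex of degree $1$ or $2$. In (c), the rest of $H$ lies on one side of $C$. That side is not the disk bounded by $C$, because $H$ is nonplanar.
\end{proof}

We orient faces coherently, so that each edge is traversed once in each direction. An oriented face is written in parentheses.

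\section{Triangulations That Are Not Five-Colorable, I}\label{sec:one}

Write $G_1+G_2$ for the join of $G_1$ and $G_2$, and $C_{11}^3$ for the cube of the $11$-cycle. Let $H_7$ be the graph on $\{1,\dots,7\}$ formed by the triangles $123$, $234$, $456$, $567$ and the edge $17$.

\begin{theorem}[Thomassen \cite{thom}]\label{thomassen}
A toroidal graph that is not $5$-colorable has a subgraph isomorphic to $C_{11}^3$, $C_3+C_5$, $K_2+H_7$, or $K_6$.
\end{theorem}

From now on $G$ is a triangulation of the torus. Lemma \ref{facts} applies to $K_5$ and to each of these four graphs. The first of the four is handled as in \cite{aabh}.

\begin{lemma}\label{c11}
If $G$ contains $C_{11}^3$, then $G$ has a Gr\"unbaum coloring.
\end{lemma}

\begin{proof}
This subgraph is $6$-regular, so its faces are triangles by Lemma \ref{facts}(a). Making them equilateral exhibits the torus as the quotient of the regular triangular tiling of the plane by a group of translations (compare \cite{a}). Color each edge by its direction and apply Lemma \ref{fill}.
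\end{proof}

\begin{lemma}\label{c3c5}
If $G$ contains $C_3+C_5$ but not $K_6$, then $G$ has a Gr\"unbaum coloring.
\end{lemma}

\begin{proof}
The subgraph $H=C_3+C_5$ has $8$ vertices and $23$ edges, so its faces are fourteen triangles and a square. The square is chordless, since adding any edge to $H$ creates a $K_6$. By Lemmas \ref{fill}, \ref{twocycles}, and \ref{facts}(c), we need only show that neither $C_3$ nor $C_5$ bounds a face. No face has length $5$, so suppose that $C_3$ bounds a face.

Then at most four faces contain an edge of $C_3$. Every triangle of $H$ contains an edge of $C_3$ or $C_5$, so at least ten triangular faces contain an edge of $C_5$. Hence each edge $ij$ of $C_5$ lies on two triangular faces $ijx$ and $ijy$, with $x,y$ in $C_3$. If $x,j,y$ are consecutive clockwise around $i$, then $y,i,x$ are consecutive clockwise around $j$. Thus the three vertices of $C_3$ occur in opposite cyclic orders around $i$ and around $j$. This cannot hold for every edge of an odd cycle.
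\end{proof}

\begin{lemma}\label{h7}
If $G$ contains $K_2+H_7$, then $G$ has a Gr\"unbaum coloring.
\end{lemma}

\begin{proof}
Let $H=K_2+H_7$, with $V(K_2)=\{a,b\}$. It has $9$ vertices and $26$ edges, so its faces are sixteen triangles and a square. The triangles $456$ and $567$ lie inside a face of the $K_5$ on $a,b,1,2,3$. They are therefore contractible, and are faces of $H$ by Lemma \ref{facts}(c). By symmetry, so are $123$ and $234$. It follows that $a$ and $b$ are consecutive around each of $2,3,5,6$. At most two triangular faces contain $ab$, so the square is $axby$ with $x,y\in\{2,3,5,6\}$. By symmetry we take $x=2$.

All faces at $1$, $4$, and $7$ are triangles. In particular, the neighbors of $4$, in order, form a cycle through the edges $23$ and $56$. No edge joins $\{2,3\}$ to $\{5,6\}$, so after possibly exchanging $a$ with $b$, or $5$ with $6$, this order is $a,2,3,b,6,5$. Hence $a24$, $b34$, $b46$, $a45$ are faces. This determines the cyclic orders at $2,3,5,6$, giving the faces $b12$, $a13$, $b57$, $a67$, and then the order at $1$, giving $a17$ and $b17$. Now $y\neq5$, since otherwise $a24$, $a45$, and the square would be the only faces at $a$. Also $y\neq 3$: the coherently oriented faces $(a,2,4)$, $(4,2,3)$, $(4,3,b)$ use both $a\to2$ and $3\to b$, and either orientation of $a2b3$ would use one of these again. So the square is $a2b6$, and the last two faces are $ab3$ and $ab5$.

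Let $H^+$ be $H$ with the edge $26$ drawn across the square. Its eighteen faces can be listed cyclically so that consecutive faces share an edge:
\begin{gather*}
ab3,\ a13,\ 123,\ b12,\ b17,\ a17,\ a67,\ 567,\ b57,\\
ab5,\ a45,\ 456,\ b46,\ b26,\ a26,\ a24,\ 234,\ b34.
\end{gather*}
Color the shared edges alternately $t$ and $p$, and all other edges $g$. This is a balanced coloring of $H^+$, and it restricts to one of $H$. As $ab$ is already an edge of $H$, the only possible chord of the square is $26$. Apply Lemma \ref{fill} to $H^+$ if $G$ has this chord, and to $H$ otherwise.
\end{proof}

\section{Triangulations That Are Not Five-Colorable, II}\label{sec:two}

Suppose now that $G$ contains a copy $K$ of $K_6$. By Lemma \ref{facts}(a), a toroidal $K_6$ has nine faces, and the non-triangular ones have lengths $4,4,4$, or $5,4$, or $6$. Since $K$ is complete and $G$ is simple, no face of $K$ has a chord.

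\subsection{Embeddings of $K_6$ with three squares.}

\begin{lemma}\label{short}
If every face of $K$ has length at most $4$, then $G$ has a Gr\"unbaum coloring.
\end{lemma}

\begin{proof}
There are ten ways to partition the vertices of $K$ into two triangles, and only nine faces. So in some partition neither triangle bounds a face. Both are non-contractible by Lemma \ref{facts}(c), and Lemmas \ref{twocycles} and \ref{fill} apply.
\end{proof}

\subsection{Embeddings of $K_6$ with a longer face.}

We first treat a hexagon through all six vertices, and then reduce everything else to that case. In the next lemma $L\cup D$ may have parallel edges. The two boundary patterns in its proof are among the four used for the hexagon in \cite{aabh}.

\begin{lemma}\label{hex}
Let $L$ be a toroidal $K_6$ with a face bounded by a cycle $v_0v_1\dots v_5$. Fill this face with a triangulated disk $D$ bounded by the same cycle. If no edge of $D$ joins two of $v_0,v_2,v_4$, then $L\cup D$ has a balanced coloring.
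\end{lemma}

\begin{proof}
Read indices modulo $6$. The other eight faces of $L$ are triangles. By Lemma \ref{facts}(b), the one on the side $v_iv_{i+1}$ has apex $v_{i+3}$ or $v_{i+4}$. The two faces containing no side must be $v_0v_2v_4$ and $v_1v_3v_5$. Each vertex lies on four triangular faces, so it is the apex of exactly one side. After a reflection $v_0v_1$ has apex $v_3$. Then $v_5v_0$ has apex $v_2$, and continuing around the hexagon we find that every $v_iv_{i+1}v_{i+3}$ is a face. This description is unchanged by shifting the indices.

Draw $D$ in the plane and identify $v_0,v_2,v_4$ through the outer face. The 4CT gives a $4$-coloring of $D$ in which this triple is monochromatic. If $v_1,v_3,v_5$ is monochromatic too, apply Lemma \ref{kempe} to $v_0,v_1,v_2,v_3$; the swap breaks up one triple and does not touch the other. So we may assume that exactly one triple is monochromatic. After shifting indices and permuting $t,p,g$, the induced colors on the sides are $ttppgg$ or $ttttpp$. These extend to $L$ as follows.
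\[
\begin{array}{l|cccccc|cccccc}
i              &0&1&2&3&4&5 &0&1&2&3&4&5\\ \hline
v_iv_{i+1}     &t&t&p&p&g&g &t&t&t&t&p&p\\
v_iv_{i+3}     &g&p&t&g&p&t &p&g&g&p&g&g\\
v_{i+1}v_{i+3} &p&g&g&t&t&p &g&p&p&g&t&t
\end{array}
\]
In each half of the table, the columns are the faces $v_iv_{i+1}v_{i+3}$, and alternate entries of the last row give the faces $v_1v_3v_5$ and $v_0v_2v_4$. Each face receives three different colors.
\end{proof}

\begin{lemma}\label{long}
If $K$ has a face $F$ of length at least $5$, then $G$ has a Gr\"unbaum coloring.
\end{lemma}

\begin{proof}
All other faces of $K$ have length at most $4$, so by Lemma \ref{fill} it suffices to find a balanced coloring of $K\cup G_F$. If $F$ meets all six vertices, Lemma \ref{hex} provides one. Assume then that $F$ misses a vertex $w$.

The graph $K-w=K_5$ has five faces, of total length $20$. Both $F$ and the face containing $w$ have length at least $5$. Hence one of these two is a pentagon, say $P=(0,1,2,3,4)$, and at least two of the other three are triangles. By Lemma \ref{facts}(b), each triangular face has the form $T_i=(i+1,i,i+3)$, modulo $5$. The triangles $T_i$ and $T_{i+2}$ cannot both be faces, because both use $i\to i+3$. So there are exactly two triangular faces, which we may take to be $T_0=(1,0,3)$ and $T_1=(2,1,4)$. The remaining faces are a pentagon $Q$ and a square $S$. The only unused directed edges at $1$ are $4\to1\to3$, so $Q$ is $(4,1,3,0,2)$ or $(4,1,3,2,0)$. The first choice leaves $S=(4,3,2,0)$, which shares two consecutive edges with $P$. Therefore
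\[
Q=(4,1,3,2,0),\qquad S=(4,3,0,2).
\]

One of $P,Q$ is $F$, and the other is divided into five triangles by the edges at $w$. The edge $e=23$ lies on both pentagons, so in $K$ it separates $F$ from the triangle $w23$. Its ends are opposite corners of $S$. Add to $K\cup G_F$ a second edge $e'$ from $2$ to $3$, drawn across $S$. Then $L=K-e+e'$ is a toroidal $K_6$ in which $F$ and $w23$ have merged into a face bounded by a $6$-cycle. This face is filled by the disk $D$ consisting of $G_F$ and the triangle $w23$. Its only chord is $e$, which joins the two neighbors of $w$ on the hexagon. Lemma \ref{hex}, with $v_0=w$, gives a balanced coloring of $L\cup D$. Deleting $e'$ leaves a balanced coloring of $K\cup G_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $\chi(G)\leq4$, use Lemma \ref{lem4}. If $G$ contains $K_6$, use Lemma \ref{short} or \ref{long}. Otherwise $\chi(G)\geq6$ and $G$ has no $K_6$, so by Theorem \ref{thomassen} one of Lemmas \ref{c11}, \ref{c3c5}, and \ref{h7} applies.
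\end{proof}

\end{document}
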